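\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\Lt}{\otimes^{L}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\qed}{\hfill$\square$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf KOSZUL PROPERTY AND VANISHING THEOREMS}
\centerline{\bf ON FLAG VARIETIES}
\vskip 1cm

{\bf Introduction.} Let $G$ be a simply connected semisimple group over $\C$, let $X=G/B$, and let $\rho$ be the sum of the fundamental weights. We identify weights with divisor classes on $X$. A dominant weight $\la$ gives the algebra $A=\bigoplus_n H^0(X,\LL_\la^n)$. For a morphism $f:Y\to X$ from a projective scheme it also gives the $A$-algebra
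$$R(Y,\la):=\C\oplus\bigoplus_{n\ge1}H^0(Y,f^*\LL_\la^n).$$

Bezrukavnikov [B] and Inamdar--Mehta [IM] showed that $R(Y,\la)$ is Koszul when $Y$ is a Schubert variety. Their proofs need a Frobenius splitting of $X^n$ compatible with $Y\times X^{n-1}$ and with a chain of diagonals. Splittings of this kind are hard to obtain; even a toric variety with split diagonal may have none [CHPTW]. For arbitrary varieties there are criteria based on Castelnuovo--Mumford regularity [Pa], [H]. For adjoint bundles these ask for a multiple of the polarization which grows with the dimension.

We prove a criterion which holds in every Lie type and involves no dimension. {\it If $(Y,\Delta)$ is a klt pair and $f^*(\la-\rho)-(K_Y+\Delta)$ is nef and big, then $R(Y,\la)$ is Koszul.} The condition is sharp for every $G$. Schubert varieties, through their Bott--Samelson resolutions, satisfy it for every $\la$. The criterion comes from a strengthening of Nadel's vanishing theorem, in which one extra copy of $\rho$ yields a linear resolution over $A$.

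As a consequence, for every ample line bundle on $X$ the following have Koszul rings: varieties of Fano type with an arbitrary morphism to $X$; unions of log canonical centres of anticanonical divisors; and intersections of three Schubert varieties in general position.

The proof uses Brion's degeneration of the diagonal and his way of applying Kawamata--Viehweg vanishing to general translates [Br], where the aim was positivity in $K$-theory. We use them to degenerate the module $R(Y,\la)_+$ to an iterated extension of coordinate rings of Schubert varieties. The theorem of [B] then applies to the limit.

{\bf 1. Schubert Regularity.} All schemes are of finite type over $\C$. Varieties are allowed to be disconnected, and ``big'' means big on each component.

{\sf 1.1.} Fix opposite Borel subgroups $B,B^-$, with common torus $T$ and Weyl group $W$. For $w\in W$ let $X_w$ and $X^w$ be the closures of $BwB/B$ and $B^-wB/B$. Put
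$$X_w^v:=X_w\cap X^v,\qquad \partial X^w:=\bigcup_{u>w}X^u .$$
Thus $X^e=X$ and $X_w^e=X_w$. Let $\xi^w\subset\OO_{X^w}$ be the ideal sheaf of $\partial X^w$. Recall that $K_X=-2\rho$, and that a dominant $\la$ is ample iff $\la-\rho$ is dominant.

{\sf 1.2. Lemma.} {\it i) We have $\OO_{X_w}\Lt\OO_{X^v}=\OO_{X_w^v}$. The scheme $X_w^v$ is integral if $v\le w$ and empty otherwise. For dominant $\mu$, the sheaf $\LL_\mu|_{X_w^v}$ has no higher cohomology, and its sections extend to $X$.

ii) There is a birational morphism $\pi:Z\to X^w$, with $Z$ smooth and projective, and a simple normal crossing divisor $\partial Z$ which is the support of an effective ample divisor, such that}
$$K_Z=-\partial Z-\pi^*\rho,\qquad R\pi_*\OO_Z=\OO_{X^w},\qquad R\pi_*\omega_Z\otimes\LL_\rho=\xi^w .$$

{\sf Proof:} For i) see [Br], [BL]. In ii), $Z$ is a Bott--Samelson resolution. See [R] and [BK], Chapters 2 and 3, and [LRT] for the ample divisor. \qed

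{\sf 1.3. Lemma.} {\it There is a one-parameter subgroup $\gamma$ of $T$ with the following property. The closure $\XX$ of $\{(x,\gamma(t)x,t):t\ne0\}$ in $X\times X\times\mathbb A^1$ is flat over $\mathbb A^1$, and the structure sheaf of its fibre $\XX_0$ has a filtration with quotients $\xi^w\boxtimes\OO_{X_w}$, $w\in W$.}

{\sf Proof:} By [Br], [BL], for a suitable regular $\gamma$ the fibre $\XX_0$ is the reduced union of the varieties $X^w\times X_w$. Remove these components one at a time, in order of increasing length of $w$. The component $X^w\times X_w$ meets the union of the later ones in $\partial X^w\times X_w$. This intersection is reduced, being an intersection of unions of Schubert varieties of $G\times G$ ([B], 1.7). So the kernel at this step is $\xi^w\boxtimes\OO_{X_w}$. \qed

{\sf 1.4. Definition.} {\it A bounded complex $\FF$ of coherent sheaves on $X$ is Schubert regular at $g\in G$ if}
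$$H^i(X,\FF\Lt g\xi^w)=0\qquad\mbox{\it for all } w\in W,\ i\ne0 .$$

{\sf 1.5.} We need a form of the transversality theorems of [K], [MS]. For morphisms $f:Y\to X$ and $\pi:Z\to X$, let $Q_g$ be the fibre product of $f$ and $g\circ\pi$.

{\sf Lemma.} {\it For general $g\in G$ the following hold.

i) The morphisms $f$ and $g\circ\pi$ are Tor-independent.

ii) If $Y$ and $Z$ are smooth, then so is $Q_g$, and $K_{Q_g}=K_Y+K_Z+2\rho$ (pull-backs are understood). Given simple normal crossing divisors on $Y$ and $Z$, the sum of their pull-backs has simple normal crossings. Given nowhere dense closed subsets of $Y$ and $Z$, their preimages are nowhere dense.}

{\sf Proof:} The schemes $Q_g$ are the fibres over $G$ of $Q=Y\times_X(G\times Z)$. The action map $G\times Z\to X$ is flat, since it is equivariant and $X$ is homogeneous. Also $Q$ is flat over a dense open subset of $G$. For $g$ in this subset,
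$$\OO_Y\Lt_{\OO_X}\OO_{\{g\}\times Z}=\OO_Q\Lt_{\OO_G}\C_g=\OO_{Q_g},$$
which is i).

The map $Q\to Y\times Z$ is a base change of $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, so it is smooth. Hence the assertions of ii) on smoothness, normal crossings and nowhere dense subsets hold for $Q$. They pass to a general fibre by generic smoothness and a dimension count. Finally, $Q_g$ is the preimage of the diagonal under $Y\times Z\to X\times X$ and has codimension $\dim X$. Its normal bundle is therefore the pull-back of $T_X$, which gives the canonical class. \qed

{\sf 1.6.} Let $Y$ be a normal projective variety and $\Delta$ an effective $\Q$-divisor such that $K_Y+\Delta$ is $\Q$-Cartier. Let $\JJ=\JJ(Y,\Delta)$ be the multiplier ideal [L]. The pair is klt iff $\JJ=\OO_Y$. Fix a morphism $f:Y\to X$. We call a Cartier divisor $M$ on $Y$ {\it $\rho$-positive} if
$$M-f^*\rho-(K_Y+\Delta)$$
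is nef and big.

{\sf Proposition.} {\it If $M$ is $\rho$-positive, then $Rf_*(\JJ\otimes\OO_Y(M))$ is Schubert regular at a general $g\in G$.}

The proof is postponed to section 3.

{\bf 2. Koszul Property.} Fix a dominant weight $\la$ and put $\LL=\LL_\la$. A non-negatively graded $A$-module $N$ is {\it Koszul} if $\Tor_i^A(N,\C)$ is concentrated in degree $i$ for all $i$. An extension of Koszul modules is Koszul. A connected graded algebra is Koszul if $\C$ is a Koszul module over it.

{\sf 2.1.} Put $B_w^v:=\bigoplus_{n\ge0}H^0(X_w^v,\LL^n)$ and $B_w:=B_w^e$. By 1.2 i), $B_w$ is the coordinate ring of the image of $X_w$ in the projective space of $\LL$. This image is a Schubert variety in some $G/P$. So by [B], Theorem 2.2, the algebra $A$ is Koszul and every $B_w$ is a Koszul $A$-module.

{\sf Lemma.} {\it If $\la$ is ample, then every $B_w^v$ is a Koszul $A$-module.}

{\sf Proof:} We may assume $v\le w$. Write $B_w=A/I_w$, and let $B^v=A/I^v$ be the ring of $X^v$. Both ideals are generated in degree one, and $B_w\otimes_AB^v=B_w^v$ by [B], Lemma 2.1.

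First we check that $\Tor_i^A(B_w,B^v)$ is concentrated in degree $i$ for $i>0$ (cf.\ [B], Remark 2.5). Fix $n\ge1$. In $A_1^{\otimes n}$ consider
$$U_0=(I_w)_1\otimes A_1^{\otimes n-1},\qquad U_n=A_1^{\otimes n-1}\otimes (I^v)_1,$$
and, for $0<j<n$, the space $U_j$ of quadratic relations in the places $j,j+1$. By [B], 1.7 and 2.1, these subspaces generate a distributive lattice. Hence all of them are spanned by subsets of one basis ([PP], Chapter 1).

In degree $n$, the term $B_w\otimes A_+^{\otimes i}\otimes B^v$ of the bar complex is
$$\bigoplus_{S\subset\{0,\dots,n\},\ |S|=i+1}A_1^{\otimes n}\Big/\sum_{j\notin S}U_j .$$
The complex splits into summands indexed by the basis vectors. For a vector lying in $U_j$ exactly for $j\in J$, the summand has a basis indexed by the non-empty sets $S\supset J$, with the simplicial differential. If $J$ is empty, it has homology only for $i=0$. If $J=\{0,\dots,n\}$, it has homology only for $i=n$. Otherwise it is acyclic. This proves the claim.

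Now let $P$ be the tensor product of the minimal free resolutions of $B_w$ and $B^v$. Its $i$-th term is generated in degree $i$. Let $D$ be the cone of $P\to B_w^v$. By the claim, $H_{i+1}(D)$ is a sum of copies of $\C$ placed in degree $i$. Since $A$ is Koszul, $H_j(D\Lt_A\C)$ lies in degree $j-1$. Hence $\Tor_j^A(B_w^v,\C)$ lies in degrees $\le j$, and so in degree $j$. \qed

{\sf 2.2. Proposition.} {\it Let $\FF$ be Schubert regular at $g$. Suppose that $v=e$ or that $\la$ is ample. Then
$$\Gamma_v(\FF):=\bigoplus_{n\ge0}H^0(X,\FF\Lt\OO_{gX^v}\otimes\LL^n)$$
is a Koszul $A$-module, and the map $\Gamma_e(\FF)\to\Gamma_v(\FF)$ is surjective.}

{\sf Proof:} Since $G$ acts on $A$ by graded automorphisms, we may assume $g=1$. Put $C_w=H^0(X,\FF\Lt\xi^w)$. Let $p_1,p_2:\XX\to X$ and $\tau:\XX\to\mathbb A^1$ be the projections. For $n\ge0$ put
$$\mathcal K_n=R\tau_*\bigl(Lp_1^*\FF\Lt Lp_2^*(\OO_{X^v}\otimes\LL^n)\bigr).$$
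The variety $X$ is smooth, and $\tau$ is flat and proper. So $\mathcal K_n$ is a perfect complex whose formation commutes with base change.

By 1.3, 1.2 i) and the K\"unneth formula, the derived fibre of $\mathcal K_n$ at $0$ is an iterated extension of the complexes
$$R\Gamma(X,\FF\Lt\xi^w)\otimes R\Gamma(X_w^v,\LL^n)=C_w\otimes(B_w^v)_n .$$
They all lie in cohomological degree $0$. Therefore, over the local ring $O=\C[t]_{(t)}$, the complex $\mathcal K_n$ is a free module $\MM_n$ of finite rank placed in degree $0$.

Multiplication by sections pulled back along $p_2$ makes $\MM=\bigoplus_n\MM_n$ a graded $A\otimes O$-module. This action respects the filtration coming from 1.3. So $\MM/t\MM$ is an iterated extension of the $A$-modules $C_w\otimes B_w^v$, and it is Koszul by 2.1.

In each degree the bar complex $\MM\otimes A_+^{\otimes\bullet}$ is a finite complex of free $O$-modules of finite rank. By semicontinuity, $\MM\otimes_OK$ is a Koszul module over $A\otimes K$, where $K=\C(t)$.

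Over $K$ the scheme $\XX$ is the graph of $\gamma(t)$, and the sheaves $\OO_{X^v}\otimes\LL^n$ are $T$-equivariant. Hence $\MM\otimes_OK$ is the module $\Gamma_v(\FF)\otimes K$ twisted by a graded automorphism of $A\otimes K$. Neither the twist nor the field extension changes the dimensions of the Tor groups. Thus $\Gamma_v(\FF)$ is Koszul.

Finally, $\OO_X\to\OO_{X^v}$ induces a map between the modules $\MM$ built for $e$ and for $v$. Modulo $t$ it is a filtered map with graded pieces $C_w\otimes B_w\to C_w\otimes B_w^v$, and these are onto by 1.2 i). By Nakayama's lemma the map is onto, and it remains so over $K$. \qed

{\sf 2.3.} We keep the notation of 1.6.

{\sf Theorem.} {\it a) If $M$ is $\rho$-positive, then
$$\bigoplus_{n\ge0}H^0(Y,\JJ\otimes\OO_Y(M)\otimes f^*\LL^n)$$
is a Koszul $A$-module.

b) If $(Y,\Delta)$ is klt and $f^*\la$ is $\rho$-positive, then $R(Y,\la)$ is a Koszul algebra.

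c) In the situation of b), suppose that $\la$ is ample. Let $Y'=f^{-1}(gX^v)$ with $g$ general. Then $R(Y',\la)$ is a quotient of $R(Y,\la)$ and is a Koszul algebra.

d) Let $D$ be an effective $\Q$-divisor on $X$ such that $2\la+\rho-D$ is ample. Put $I=\bigoplus_{n\ge1}H^0(X,\JJ(X,D)\otimes\LL^n)$. Then $A/I$ is a Koszul algebra.}

{\sf Proof:} Statement a) follows from 1.6 and the case $v=e$ of 2.2.

For b) and c) put $\FF=Rf_*f^*\LL$. It is Schubert regular at a general $g$ by 1.6. Up to a shift of degree by one, $\Gamma_e(\FF)=R(Y,\la)_+$. By 1.5 i) and the projection formula, $\Gamma_v(\FF)=R(Y',\la)_+$ up to the same shift. So 2.2 gives the surjectivity in c). It also shows, for either algebra $R$, that $\Tor_i^A(R_+,\C)$ lies in degree $i+1$. The sequence $0\to R_+\to R\to\C\to0$ now gives
$$\Tor_i^A(R,\C)\ \mbox{ lies in degrees }\le i+1\ \mbox{ for all }i.\eqno(*)$$

For d), apply a) with $(Y,\Delta)=(X,D)$ and $M=2\la$. It shows that $\Tor_i^A(I_{\ge2},\C)$ lies in degree $i+2$. The module $I/I_{\ge2}$ is concentrated in degree one, so $\Tor_i^A(I,\C)$ lies in degrees $\le i+2$. Thus $(*)$ holds for $R=A/I$ as well.

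In all three cases we conclude by the following known lemma (cf.\ [PP], Chapter 2, \S5). \qed

{\sf 2.4. Lemma.} {\it Let $A\to R$ be a homomorphism of connected commutative graded algebras with finite-dimensional components. If $A$ is Koszul and $(*)$ holds, then $R$ is Koszul.}

{\sf Proof:} Tensor the minimal $A$-free resolution of $\C$ with $R$. We get a complex $P$ of free $R$-modules, with $P_i$ generated in degree $i$. Let $D$ be the cone of the augmentation $P\to\C$. Then $H_0(D)=0$. By $(*)$, for $j\ge1$ the module $H_j(D)$ has finite length and lies in degrees $\le j$.

Suppose that $\Tor_p^R(\C,\C)$ lies in degree $p$ for all $p<i$. Then $\Tor_{i-j}^R(H_j(D),\C)$ lies in degrees $\le i$ for every $j\ge1$. So the same is true of $H_i(D\Lt_R\C)$. The exact sequence
$$H_i(P\otimes_R\C)\to\Tor_i^R(\C,\C)\to H_i(D\Lt_R\C)$$
completes the induction. \qed

{\sf 2.5.} Recall that $Y$ is {\it of Fano type} if $-(K_Y+\Delta)$ is nef and big for some klt pair $(Y,\Delta)$. Normal projective toric varieties are examples.

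{\sf Corollary.} {\it Let $\la$ be ample.

i) If $Y$ is of Fano type, then $R(Y,\la)$ is Koszul for every morphism $Y\to X$.

ii) Let $(X,D)$ be log canonical with $D\sim_\Q-K_X$. Then every reduced union $S$ of log canonical centres has a Koszul homogeneous coordinate ring.

iii) Let $Y_k=g_1X^{w_1}\cap\dots\cap g_kX^{w_k}$, where each $g_j$ is general with respect to the preceding ones. Suppose that $\la-(k-2)\rho$ is dominant, which is automatic for $k\le3$. Then the homogeneous coordinate ring of $Y_k$ equals $R(Y_k,\la)$ and is Koszul.}

{\sf Proof:} i) The divisor $f^*(\la-\rho)$ is nef, so 2.3 b) applies.

ii) Take a log resolution of $D$ and of the ideal sheaf $\mathcal I_S$ on which each component of $S$ is the centre of a divisor of log discrepancy $0$. Let $H$ be the divisor of a general section of $\mathcal I_S\otimes\LL^m$, $m\gg0$. Put
$$D'=(1-\varepsilon)D+\delta H,\qquad 0<\varepsilon\ll\delta\ll1 .$$
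On this resolution all log discrepancies of $(X,D')$ exceed $-1$. They are $\le0$ exactly for the divisors of log discrepancy $0$ for $(X,D)$ whose centre lies in $S$. Hence $\JJ(X,D')=\mathcal I_S$. The class $2\la+\rho-D'$ is close to $2\la-\rho$, so it is ample, and 2.3 d) applies.

iii) Let $Z_i\to X^{w_i}$ be as in 1.2 ii). Let $h_j:\widetilde Y_j\to X$ be the fibre product of $g_1Z_1,\dots,g_jZ_j$ over $X$. By 1.5 and induction, $\widetilde Y_j$ is smooth, the divisor $\partial=\sum_{i\le j}\partial Z_i$ on it has simple normal crossings, and
$$K_{\widetilde Y_j}+\partial=(j-2)h_j^*\rho,\qquad Rh_{j*}\OO_{\widetilde Y_j}=\OO_{Y_j}.$$
In particular, $Y_j$ is reduced.

Since $\widetilde Y_j$ is closed in $\prod_{i\le j}Z_i$, it carries an effective ample divisor $H$ with support $\partial$. For small $\varepsilon>0$ the pair $(\widetilde Y_j,\partial-\varepsilon H)$ is klt, and
$$h_j^*(\la-\rho)-(K_{\widetilde Y_j}+\partial-\varepsilon H)=h_j^*(\la-(j-1)\rho)+\varepsilon H .$$
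This class is ample for $1\le j\le k-1$.

Apply 2.3 c) to $Y'=h_j^{-1}(g_{j+1}X^{w_{j+1}})$. By 1.5 i), $Rh_{j*}\OO_{Y'}=\OO_{Y_{j+1}}$. So $R(Y_{j+1},\la)$ is Koszul and is a quotient of $R(Y_j,\la)$. The induction starts with the Schubert variety $Y_1$, whose ring is a Koszul quotient of $A$ by [B]. \qed

{\sf 2.6. Remark.} The hypothesis of 2.3 b) is sharp for every $G$. Let $\la$ and $\mu$ be ample, and let $f:Y\to X$ be the double cover branched along a smooth divisor of class $2\mu$. Then $K_Y=f^*(\mu-2\rho)$. With $\Delta=0$, the divisor $f^*\la$ is $\rho$-positive iff $\la+\rho-\mu$ is ample, that is, iff $\la-\mu$ is dominant. On the other hand,
$$R(Y,\la)_n=H^0(X,\LL_{n\la})\oplus H^0(X,\LL_{n\la-\mu}).$$
If $\la-\mu$ is not dominant, the second summand vanishes for $n=1$ but not for large $n$. Then $R(Y,\la)$ is not even generated in degree one. The case $\la=\rho$, $\mu=2\rho$ shows that ``nef and big'' cannot be replaced by ``nef''.

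{\bf 3. Proof of Proposition 1.6.} The argument adapts that of [Br] to adjoint divisors. Put
$$\FF=Rf_*(\JJ\otimes\OO_Y(M)),\qquad N=M-f^*\rho-(K_Y+\Delta).$$
Since $W$ is finite, it is enough to treat one $w$. We omit pull-backs of divisors from the notation.

{\sf 3.1.} Let $\sigma:\widetilde Y\to Y$ be a projective log resolution of $(Y,\Delta)$. Let $\widetilde\Delta$ be the fractional part of $\sigma^*(K_Y+\Delta)$, and put $E=K_{\widetilde Y}-\lfloor\sigma^*(K_Y+\Delta)\rfloor$. Thus
$$E=K_{\widetilde Y}+\widetilde\Delta-\sigma^*(K_Y+\Delta).$$
By definition $\sigma_*\OO(E)=\JJ$. The higher direct images of $\OO(E)$ vanish by the relative Kawamata--Viehweg theorem. So $\FF=R(f\sigma)_*\OO(E+M)$.

Take $\pi:Z\to X^w$ as in 1.2 ii). For general $g$, let $Q_g$ be the fibre product of $f\sigma$ and $g\circ\pi$. By 1.2 ii), 1.5 i) and base change,
$$H^i(X,\FF\Lt g\xi^w)=H^i\bigl(Q_g,\OO(E+M+K_Z+\rho)\bigr).$$
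This vanishes for $i<0$. By 1.5 ii), $Q_g$ is smooth (possibly empty), and $K_{Q_g}=K_{\widetilde Y}+K_Z+2\rho$. Therefore
$$E+M+K_Z+\rho\ \sim_\Q\ K_{Q_g}+\widetilde\Delta+N .\eqno(**)$$
The pull-back of $\widetilde\Delta$ has simple normal crossing support and coefficients in $[0,1)$, again by 1.5 ii).

{\sf 3.2. Lemma.} {\it For general $g$, the pull-back of $N$ to $Q_g$ is nef and big.}

{\sf Proof:} Nefness is preserved by pull-back. By Kodaira's lemma, $\sigma^*N\sim_\Q H+F$ with $H$ ample and $F$ effective. Let $Z^\circ\subset Z$ be a dense open set which $\pi$ maps isomorphically onto an open subset of $X^w$.

By 1.5 ii), every component of $Q_g$ meets the preimage of $Z^\circ$, and none lies in the preimage of the support of $F$. Over $Z^\circ$ the map $Q_g\to\widetilde Y$ is a locally closed embedding. So every component maps birationally onto a subvariety of $\widetilde Y$ not contained in the support of $F$. The pull-back of $H$ to the component is then big, and that of $F$ is effective. \qed

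By $(**)$ and 3.2, the Kawamata--Viehweg theorem ([L], \S9.1) gives
$$H^i\bigl(Q_g,\OO(E+M+K_Z+\rho)\bigr)=0\qquad\mbox{for }i>0.$$
This proves the proposition. \qed

{\bf Remark.} Filtrations of line bundles on Schubert varieties by the sheaves $\OO_{X_w}$ were constructed in [M], [LS], and they are the model for Proposition 2.2. That proposition and its proof are valid in any characteristic. Theorem 2.3 is proved only in characteristic zero, since it uses generic smoothness and the Kawamata--Viehweg theorem. It takes the theorem of [B] as an input and does not reprove it. It also leaves open the conjecture that all polarized smooth toric varieties have Koszul rings, because the polarization has to come from a flag variety and be $\rho$-positive.

\bigskip
\centerline{\bf References.}

[B] R. Bezrukavnikov, {\it Koszul property and Frobenius splitting of Schubert varieties}, arXiv preprint (1995).

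[Br] M. Brion, {\it Positivity in the Grothendieck group of complex flag varieties}, J. Algebra {\bf 258} (2002), 137--159.

[BK] M. Brion, S. Kumar, {\it Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

[BL] M. Brion, V. Lakshmibai, {\it A geometric approach to standard monomial theory}, Represent. Theory {\bf 7} (2003), 651--680.

[CHPTW] J. Chou, M. Hering, S. Payne, R. Tramel, B. Whitney, {\it Diagonal splittings of toric varieties and unimodularity}, arXiv:1612.09208.

[H] M. Hering, {\it Multigraded regularity and the Koszul property}, J. Algebra {\bf 323} (2010).

[IM] S. P. Inamdar, V. B. Mehta, {\it Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. {\bf 116} (1994), 1569--1586.

[K] S. Kleiman, {\it The transversality of a general translate}, Compositio Math. {\bf 28} (1974), 287--297.

[L] R. Lazarsfeld, {\it Positivity in Algebraic Geometry II}, Springer, 2004.

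[LRT] N. Lauritzen, U. Raben-Pedersen, J. F. Thomsen, {\it Global $F$-regularity of Schubert varieties with applications to $\mathcal D$-modules}, J. Amer. Math. Soc. {\bf 19} (2006), 345--355.

[LS] P. Littelmann, C. S. Seshadri, {\it A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory}, in: Studies in Memory of Issai Schur, Birkh\"auser, 2003.

[M] O. Mathieu, {\it Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra {\bf 152} (2000), 231--243.

[MS] E. Miller, D. Speyer, {\it A Kleiman--Bertini theorem for sheaf tensor products}, J. Algebraic Geom. {\bf 17} (2008), 335--340.

[Pa] G. Pareschi, {\it Koszul algebras associated to adjunction bundles}, J. Algebra {\bf 157} (1993), 161--169.

[PP] A. Polishchuk, L. Positselski, {\it Quadratic Algebras}, Amer. Math. Soc., 2005.

[R] A. Ramanathan, {\it Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IHES {\bf 65} (1987), 61--90.

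\end{document}
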